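# A short proof of Markov's conjecture for abelian groups, with a path-connected metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan and Shakhmatov proved that an abelian group admits a connected Hausdorff group topology whenever all its proper unconditionally closed subgroups have index at least the continuum. We give a short proof that uses only textbook facts. It yields more: the topology can be given by an invariant metric whose open balls are pathwise connected. This answers a question of Dikranjan and Shakhmatov.

## 1. Introduction

All group topologies are Hausdorff, and $\mathfrak c$ is the cardinality of the continuum. For an abelian group $G$, write $mG=\{mg:g\in G\}$ and $G[m]=\{g\in G:mg=0\}$. The direct sum of $\lambda$ copies of $G$ is $G^{(\lambda)}$, and $\mathbb T=\mathbb R/\mathbb Z$.

A subgroup of $G$ is *unconditionally closed* if it is closed in every group topology on $G$. The group $G$ is an *$M$-group* if all its proper unconditionally closed subgroups have index at least $\mathfrak c$. Markov [9] asked whether every $M$-group admits a connected group topology.

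### Known results

Pestov and Remus found non-abelian counterexamples (see [1, §1]). For abelian groups of finite exponent, a theorem of Kirku [8] gives a positive answer, with a pathwise connected, locally pathwise connected topology. Dikranjan and Shakhmatov settled the remaining abelian case.

Following them, call a space *dp-connected* if it has a dense pathwise connected subspace. Call it *locally $\mathscr P$* if every neighbourhood of a point contains the closure of an open neighbourhood of that point, with this closure having property $\mathscr P$.

**Theorem A** (Dikranjan–Shakhmatov [1, Theorem 1.9]). *Every abelian $M$-group of infinite exponent admits a dp-connected, locally dp-connected group topology.*

They asked whether every abelian $M$-group admits a pathwise connected, locally pathwise connected group topology [1, Question 8.1]. I know of no proof of Theorem A other than the original one, and of no earlier answer to this question.

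### What is new

In an abelian group $G$, the subgroup $G[m]$ is unconditionally closed and $G/G[m]\cong mG$. Hence every abelian $M$-group satisfies

$$\text{for every integer } m\ge1,\qquad mG=0\quad\text{or}\quad |mG|\ge\mathfrak c. \tag{M}$$

**Theorem B.** *Every abelian group satisfying* (M) *has a translation-invariant metric in which all open balls, and their closures, are pathwise connected.*

Such a metric defines a group topology. This topology is pathwise connected, since the group is the union of the balls about $0$. It is locally pathwise connected, both in the usual sense and in the sense above. Thus Theorem B implies Theorem A, includes the case of finite exponent, and answers [1, Question 8.1] positively.

The proof is also simpler than that of Theorem A. The original proof uses:

- the characterization of groups that embed densely in powers of $\mathbb T$, imported from [3, 4];
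- a structure theorem proved by a case analysis of ranks and primary components [1, §3];
- a further case analysis to find a suitable subgroup $H\cong H^{(\mathfrak c)}$ [1, Lemma 4.5].

Here the first ingredient is replaced by one triangle inequality (Step 3). The second is replaced by a greedy choice of elements (Step 2), and the third by a pigeonhole argument (Lemma 2). The proof for infinite exponent has no case distinctions, and no result of [1] is assumed.

### Ideas taken from earlier work

The group of step functions is due to Hartman and Mycielski [7]. The plan of placing a group between two such groups, and the use of the condition $H\cong H^{(\mathfrak c)}$, come from [1]. Step 1 is a direct proof of a decomposition due to Galindo and Macario [6, Lemma 4.1], in essentially the form of [1, Lemma 4.4]. Two further devices appear in the work [2] on minimally almost periodic topologies: obtaining dense subgroups from a dense set of jump points, and extending an embedding by a pair of homomorphisms. We apply the step-function construction twice, once to obtain density and once to obtain paths.

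### Facts used

We use three textbook facts about abelian groups and one about cardinals.

**(F1)** A homomorphism from a subgroup of an abelian group into a divisible group extends to the whole group [5, Theorem 21.1].

**(F2)** An abelian group of finite exponent is a direct sum of cyclic groups [5, Theorem 17.2].

**(F3)** For infinite $\lambda$, every abelian group of cardinality at most $\lambda$ embeds in $(\mathbb Q\oplus\mathbb Q/\mathbb Z)^{(\lambda)}$ [5, §§23–24]. The latter group is divisible, has cardinality $\lambda$, and embeds in $\mathbb T^{(\lambda)}$.

**(F4)** A countable union of sets of cardinality less than $\mathfrak c$ has cardinality less than $\mathfrak c$ (König's theorem).

From now on all groups are abelian.

## 2. Two lemmas

A *norm* on a group $E$ is a function $\|\cdot\|:E\to[0,\infty)$ that vanishes exactly at $0$ and satisfies $\|-x\|=\|x\|$ and $\|x+y\|\le\|x\|+\|y\|$. It defines the invariant metric $\|x-y\|$. The *discrete norm* equals $1$ on all nonzero elements.

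Let $S(E)$ be the group of *step functions* $f:[0,1)\to E$. These are the functions that are constant on each member of some finite partition of $[0,1)$ into intervals $[s,t)$.

For $x\in E$ and $0<t\le1$, let $x\chi_t$ be the function equal to $x$ on $[0,t)$ and to $0$ elsewhere. These functions generate $S(E)$. If $\sum_{i=1}^k x_i\chi_{t_i}=0$ with $t_1<\dots<t_k$, then evaluating just to the left of $t_k$ gives $x_k=0$. Therefore

$$S(E)=\bigoplus_{0<t\le1}E\chi_t\cong E^{(\mathfrak c)}. \tag{1}$$

Clearly $S(E\oplus E')=S(E)\oplus S(E')$, and $S(E)$ is divisible if $E$ is.

If $E$ is normed, we give $S(E)$ the norm
$$\|f\|=\int_0^1\|f(s)\|\,ds.$$
If $A$ is a dense subgroup of $E$, then $S(A)$ is dense in $S(E)$, because each step function has only finitely many values to approximate.

**Lemma 1.** *Let $A$ be a dense subgroup of a normed group $E$, and let $G$ be a group with*
$$S(A)\le G\le S(E).$$
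*Then all open balls of $G$, and their closures in $G$, are pathwise connected.*

*Proof.* By translation it suffices to consider $U=\{f\in G:\|f\|<r\}$, where $r>0$.

Given $u,v\in U\cap S(A)$, partition $[0,1)$ into finitely many intervals $[s,t)$ on which both are constant. For $\tau\in[0,1]$, let $w_\tau$ equal $v$ on the initial part $[s,s+\tau(t-s))$ of each interval, and $u$ on the rest. Then $w_\tau\in S(A)$, $w_0=u$, $w_1=v$, and
$$\|w_\tau\|=(1-\tau)\|u\|+\tau\|v\|<r,\qquad \|w_\sigma-w_\tau\|=|\sigma-\tau|\,\|u-v\|.$$
So $u$ and $v$ are joined in $U$ by a path of diameter $\|u-v\|$.

Now let $f\in G$ lie in the closure of $U$. Since $U$ is open and $S(A)$ is dense in $G$, there are $u_k\in U\cap S(A)$ with $u_1=0$ and $u_k\to f$. On the time interval $[1-\frac1k,\,1-\frac1{k+1}]$, let $\gamma$ traverse the above path from $u_k$ to $u_{k+1}$, and put $\gamma(1)=f$. The diameters of these pieces tend to $0$ and $u_k\to f$, so $\gamma$ is continuous at $1$. Thus $\gamma$ is a path from $0$ to $f$ in $U\cup\{f\}$. This proves both assertions. ∎

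**Lemma 2.** *From any direct sum of cyclic groups one can delete fewer than $\mathfrak c$ summands so that the remaining sum $K$ satisfies $K\cong K^{(\mathfrak c)}$.*

*Proof.* There are only countably many isomorphism types of cyclic groups. Delete every summand whose type occurs fewer than $\mathfrak c$ times. By (F4), this deletes fewer than $\mathfrak c$ summands. Each remaining type has a multiplicity $\lambda\ge\mathfrak c$, and $\lambda\cdot\mathfrak c=\lambda$. ∎

To prove Theorem B, we show that every group satisfying (M) is isomorphic to a group of the kind described in Lemma 1.

## 3. Proof of Theorem B for infinite exponent

Let $G$ satisfy (M) and have infinite exponent. Choose $m\ge1$ so that $\kappa=|mG|$ is as small as possible. By (M), $\kappa\ge\mathfrak c$.

**Step 1.** *There is a decomposition $G=P\oplus K$ such that $K\cong K^{(\mathfrak c)}$ and $|nP|=\kappa$ for all $n\ge1$.*

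Since $G[m]$ has index $\kappa$, we have $G=B+G[m]$ for a subgroup $B$ of cardinality $\kappa$. By (F2), write $G[m]$ as a direct sum of cyclic groups. Set aside the at most $\kappa$ summands needed to express the elements of $B\cap G[m]$, and apply Lemma 2 to the other summands. This gives
$$G[m]=F\oplus K,\qquad B\cap G[m]\le F,\qquad |F|\le\kappa,\qquad K\cong K^{(\mathfrak c)}.$$

Put $P=B+F$. Then $G=P+K$ and $|P|=\kappa$. Moreover $P\cap G[m]=(B\cap G[m])+F=F$, so $P\cap K=0$. Finally, $mK=0$ gives $nP\supseteq nmP=nmG$. Hence $|nP|=\kappa$ by the minimality of $\kappa$.

**Step 2.** *The group $P$ contains a direct sum $H=\bigoplus_{n\ge1}H_n$ such that $H\cong H^{(\mathfrak c)}$ and each $H_n$ is a direct sum of $\kappa$ cyclic groups of order greater than $n$. Infinite order is allowed.*

We first claim that, for every $n\ge1$ and every subgroup $L\le P$ with $|L|<\kappa$, there is $x\in P$ of order greater than $n$ with $\langle x\rangle\cap L=0$.

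Since $\kappa$ is uncountable, (F3) embeds $L$ in a divisible group of cardinality less than $\kappa$. By (F1), this embedding extends to a homomorphism on $P$. Its kernel $N$ satisfies $N\cap L=0$ and $|P/N|<\kappa$. If $n!N=0$, then $|n!P|\le|P/N|<\kappa$, contrary to Step 1. So some $x\in N$ has $n!x\ne0$, which proves the claim.

Well-order the pairs $(n,\alpha)$, where $n\ge1$ and $\alpha<\kappa$, in order type $\kappa$. At each stage, use the claim to choose $x_{n,\alpha}$ of order greater than $n$ such that $\langle x_{n,\alpha}\rangle$ meets the subgroup generated by the earlier choices trivially. The claim applies because fewer than $\kappa$ elements generate a subgroup of cardinality less than $\kappa$.

The sum of all the groups $\langle x_{n,\alpha}\rangle$ is direct. For each $n$, apply Lemma 2 to $\bigoplus_{\alpha<\kappa}\langle x_{n,\alpha}\rangle$ and call the result $H_n$. It still has $\kappa$ summands, since $\kappa\ge\mathfrak c$. As $H_n\cong H_n^{(\mathfrak c)}$ for every $n$, we also have $H\cong H^{(\mathfrak c)}$.

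**Step 3.** *There are a normed group $E$, an algebraic decomposition $E=D\oplus C$ with $D$ divisible and $C\cong\mathbb T^{(\kappa)}$, and a subgroup $A\le D$ that is isomorphic to $H$ and dense in $E$.*

Norm $\mathbb T$ by the distance to the nearest integer. Norm the direct sum $V=\mathbb T^{(\kappa)}$ by the maximum of the norms of the coordinates.

A cyclic group of order greater than $n$ has a copy in $\mathbb T$ that comes within $1/n$ of every point. Take the subgroup generated by $1/r$ for finite order $r$, and by an irrational number for infinite order. Doing this in each coordinate gives a copy $A_n\le V$ of $H_n$ that comes within $1/n$ of every point of $V$. (Zero coordinates are approximated by zero, so supports remain finite.)

Let $q_1,q_2,\dots$ list the rationals in $(0,1)$ without repetition. Using (1), put
$$E=S(V),\qquad D=\bigoplus_{0<t<1}V\chi_t,\qquad C=V\chi_1,\qquad A=\bigoplus_{n\ge1}A_n\chi_{q_n}.$$

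Only the density of $A$ needs checking. Given $v\in V$ and $t\in(0,1]$, choose $a_n\in A_n$ with $\|v-a_n\|\le1/n$. Since $\|v\|\le1$,
$$\|v\chi_t-a_n\chi_{q_n}\|\le\|v\chi_t-v\chi_{q_n}\|+\|(v-a_n)\chi_{q_n}\|\le|t-q_n|+\frac1n .$$
The right side tends to $0$ along a subsequence. So the closure of $A$ is a subgroup containing every generator $v\chi_t$ of $E$, and hence equals $E$.

**Step 4.** *The embedding.*

By Steps 2 and 3 and by (1),
$$H\cong H^{(\mathfrak c)}\cong A^{(\mathfrak c)}\cong S(A).$$
Since $S(D)$ is divisible, (F1) extends an isomorphism $H\to S(A)$ to a homomorphism $\varphi:P\to S(D)$. Since $|P/H|\le\kappa$ and $S(C)$ contains a copy of $\mathbb T^{(\kappa)}$, (F3) gives a homomorphism $\psi:P\to S(C)$ with kernel $H$. Consider
$$\varphi+\psi:P\longrightarrow S(D)\oplus S(C)=S(E).$$
Its kernel is $\ker\varphi\cap H=0$, and it maps $H$ onto $S(A)$. So its image $P'$ satisfies $P'\cong P$ and $S(A)\le P'\le S(E)$.

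Finally, $K\cong S(K)$ by Step 1 and (1). Hence $G\cong P'\oplus S(K)$, and
$$S(A\oplus K)\le P'\oplus S(K)\le S(E\oplus K).$$
Give $K$ the discrete norm and $E\oplus K$ the sum of the two norms. Then $A\oplus K$ is dense in $E\oplus K$, and Lemma 1 applies. ∎

In particular, Theorem A is proved.

## 4. Proof of Theorem B for finite exponent

This case is not needed for Theorem A. We include it so that the solution of Markov's problem does not depend on Kirku's theorem.

Let $G$ satisfy (M) and have finite exponent. By (F2) and Lemma 2, $G=K\oplus F$, where $K\cong K^{(\mathfrak c)}$ and $F$ is a direct sum of fewer than $\mathfrak c$ finite cyclic groups.

Let $e$ be the exponent of $K$. Then $eG=eF$ has cardinality less than $\mathfrak c$, so $eF=0$ by (M). Since $K$ has an element of order $e$, every cyclic summand of $F$ embeds in $K$. Hence $F$ embeds in $K^{(\mathfrak c)}\cong K$.

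Give $K$ the discrete norm and write
$$E=S(K)=D\oplus C,\qquad D=\bigoplus_{0<t<1}K\chi_t,\qquad C=K\chi_1.$$
The subgroup $D$ is dense in $E$, because $x\chi_t\to x\chi_1$ as $t\to1$. By (1), $S(D)\cong K$, and $S(C)$ contains a copy $F'$ of $F$. Thus $G\cong S(D)\oplus F'$. This group lies between $S(D)$ and $S(E)$, so Lemma 1 applies. ∎

## 5. The characterization

**Corollary.** *For an abelian group $G$, the following are equivalent:*

1. *$G$ is an $M$-group;*
2. *$G$ satisfies* (M);
3. *$G$ admits a metrizable, pathwise connected, locally pathwise connected group topology;*
4. *$G$ admits a dp-connected, locally dp-connected group topology;*
5. *$G$ admits a connected group topology.*

*Proof.* The implication 1 ⇒ 2 was shown in §1, and 2 ⇒ 3 follows from Theorem B. The implications 3 ⇒ 4 ⇒ 5 are immediate from the definitions in §1.

The implication 5 ⇒ 1 is Markov's observation. If $N$ is a proper closed subgroup of a connected group $G$, then $G/N$ is a connected Tychonoff space with more than one point. It therefore maps continuously onto $[0,1]$, so $|G/N|\ge\mathfrak c$. ∎

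The equivalence of 1, 2, 4 and 5 is in [1]. Condition 3 is the addition made here.

## References

[1] D. Dikranjan and D. Shakhmatov, *A complete solution of Markov's problem on connected group topologies*, Adv. Math. **286** (2016), 286–307; arXiv:1509.06660.

[2] D. Dikranjan and D. Shakhmatov, *Final solution of Protasov-Comfort's problem on minimally almost periodic group topologies*, arXiv:1410.3313.

[3] D. Dikranjan and D. Shakhmatov, *Hewitt-Marczewski-Pondiczery type theorem for abelian groups and Markov's potential density*, Proc. Amer. Math. Soc. **138** (2010); arXiv:0912.0497.

[4] D. Dikranjan and D. Shakhmatov, *A Kronecker-Weyl theorem for subsets of abelian groups*, Adv. Math. **226** (2011), 4776–4795.

[5] L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, New York, 1970.

[6] J. Galindo and S. Macario, *Pseudocompact group topologies with no infinite compact subsets*, J. Pure Appl. Algebra **215** (2011), 655–663.

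[7] S. Hartman and J. Mycielski, *On the imbedding of topological groups into connected topological groups*, Colloq. Math. **5** (1958), 167–169.

[8] P. I. Kirku, *A criterion for the connected topologizability of periodic abelian groups of finite period*, as quoted in [1, Theorem 1.6 and Corollary 1.7].

[9] A. A. Markov, *On free topological groups*, Izv. Akad. Nauk SSSR Ser. Mat. **9** (1945), 3–64.
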